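# A short proof of well-posedness for the Cahn–Hilliard equation on an evolving surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caetano and Elliott proved that the Cahn–Hilliard equation on a prescribed evolving surface is well posed for smooth, logarithmic and double obstacle potentials. We give one short proof for all three cases, under the same or weaker hypotheses. It has a single limit passage and uses neither a Galerkin approximation nor a regularised potential. The energy estimate comes from one explicit comparison function: transport the previous state as a density, then mix in a little of its mean value.

## 1. Introduction

On a closed surface $\Gamma(t)$ moving with velocity $\mathbf V$, consider

$$
\partial^\bullet u+u\,\nabla_\Gamma\!\cdot\mathbf V-\nabla_\Gamma\!\cdot(u\mathbf W)=\Delta_\Gamma w,\qquad w=-\Delta_\Gamma u+F'(u). \tag{CH}
$$

Here $\mathbf W$ is a tangential field, and the potential $F$ may be singular. Differentiating the energy produces the term $\int uw\,\nabla_\Gamma\cdot\mathbf V$. This is the main difficulty, because it involves the mean of $w$, which the dissipation $\int|\nabla_\Gamma w|^2$ does not control.

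**Known results.** Elliott and Ranner [ER] treated the quartic potential. The general well-posedness theorem is due to Caetano and Elliott [CE, Theorems 4.13, 5.14, 5.29]. They treat smooth potentials by a Galerkin method, and then each singular potential by its own regularisation and a second limit.

Caetano, Elliott, Grasselli and Poiatti [CEGP] dispensed with an assumption on the Galerkin projections and proved strict separation for the logarithmic potential. They keep both layers of approximation. Elliott and Sales extended the Galerkin proof to variable mobilities [ES1]. They also analysed backward Euler finite elements for the logarithmic potential [ES2], using regularisation and a geometric assumption on the motion. Abels, Garcke and Poiatti [AGP] obtained local strong solutions of a coupled fluid model by pullback and maximal regularity. I know of no earlier proof of the theorem of [CE] that avoids the two layers.

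**What is new.** We minimise the unregularised energy at each time step and compare the minimiser with the function of Lemma 1. This gives the energy estimate before the mean of $w$ has been defined, so the difficult term never appears.

| In [CE] | Here |
|---|---|
| Galerkin basis, projection estimates, nonlinear Gronwall lemma | One comparison function and a linear recursion |
| Compactness without a bound on the time derivative | Arzelà–Ascoli |
| A regularisation, new estimates and a new limit for each singular potential | Not needed |
| Separate proofs of $\lvert u\rvert\le1$ and $\lvert u\rvert<1$ | Both follow from one subdifferential inclusion |
| A lemma on the material derivative of the inverse Laplacian | The inverse of a $C^1$ family of isomorphisms is $C^1$ |

The proof allows any lower semicontinuous convex part in the potential, with no growth condition. It also gives the results of [CE] on the weighted model and the deep quench limit (Section 7). We do not revisit the higher regularity for smoother data in [CE, Theorem 4.14(ii)–(iv)].

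**Credit.** The time stepping is De Giorgi's minimising movement scheme [AGS], which is standard for Cahn–Hilliard equations on fixed domains (see, e.g., [GK]). Lemma 1 verifies a condition of the kind Kenmochi introduced for time-dependent constraints [K1, K2]. Lemma 2 is classical in substance [B, KNP, AW]. The uniqueness proof is the usual $H^{-1}$ argument [BE, ER, CE].

No result of these papers is assumed. We use only basic functional analysis, basic properties of Sobolev functions, and the linear $H^2$ estimate stated at the end of Section 5.

## 2. Setting and theorem

As in [CE], let $\Gamma\subset\mathbb R^3$ be a closed connected $C^2$ surface. Let $\Phi_t$ be the flow of $\mathbf V\in C([0,T];C^2(\mathbb R^3;\mathbb R^3))$, and put $\Gamma(t)=\Phi_t(\Gamma)$. The tangential field $\mathbf W$, written $\mathbf V_\tau-\mathbf V_a$ in [CE], is bounded and measurable.

We identify functions on $\Gamma(t)$ with functions on $\Gamma$ through $\Phi_t$. The evolving spaces of [CE] are defined by this identification, so they become ordinary Bochner spaces. Put $X=H^1(\Gamma)$ and $H=L^2(\Gamma)$, with $X\subset H\subset X^*$, and write $\|\cdot\|$ for the norm of $H$. Let $J_t$ be the area Jacobian of $\Phi_t$, and define

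$$
(u,v)_t=\int_\Gamma J_t\,uv,\qquad
a_t(u,v)=b_t(u,v)=\int_{\Gamma(t)}\nabla_\Gamma u\cdot\nabla_\Gamma v,\qquad
\langle B_tu,v\rangle=\int_{\Gamma(t)}u\,\mathbf W\cdot\nabla_\Gamma v .
$$

We write $\|u\|_t^2=(u,u)_t$. The forms $a_t$ and $b_t$ will differ only in Section 7. Since $t\mapsto\Phi_t$ is $C^1$ with values in $C^2(\Gamma)$, we have:

- **(P1)** $J\in C^1([0,T];C^1(\Gamma))$, $J>0$ and $J_0=1$.
- **(P2)** Each of $a_t,b_t$ has the form $\int_\Gamma A_t\nabla u\cdot\nabla v$, where $A\in C^1([0,T];C^1(\Gamma))$ is symmetric and uniformly positive definite.
- **(P3)** $B_t:H\to X^*$ is uniformly bounded and strongly measurable in $t$, and $\langle B_tu,1\rangle=0$.

The proof uses nothing else about the motion. Our hypotheses on the potential and the initial datum are:

- **(F)** $F=F_1+F_2$ is bounded below. The function $F_1:\mathbb R\to[0,\infty]$ is convex and lower semicontinuous. The function $F_2$ is $C^1$, and $f=F_2'$ satisfies $|f(r)|\le C(1+|r|)$.
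- **(I)** $u_0\in X$ and $F_1(u_0)\in L^1(\Gamma)$. With $M=\int_\Gamma u_0$, the mean value $m(t)=M/(1,1)_t$ lies in the interior $D$ of $\{F_1<\infty\}$ for every $t\in[0,T]$.

The weak material derivative of [CE] is defined by requiring, for test functions $\eta$,
$$\int_0^T\langle\partial^\bullet u+u\nabla_\Gamma\!\cdot\mathbf V,\eta\rangle_{\Gamma(t)}\,dt=-\int_0^T\!\!\int_\Gamma Ju\,\partial_t\eta .$$
Thus $\partial^\bullet u+u\nabla_\Gamma\cdot\mathbf V$ is the functional $(Ju)'$. For $u\in L^2(0,T;X)$, the condition $\partial^\bullet u\in L^2_{H^{-1}}$ of [CE] means $Ju\in H^1(0,T;X^*)$.

**Definition.** A *weak solution* is a pair $u\in L^\infty(0,T;X)$, $w\in L^2(0,T;X)$ with $Ju\in H^1(0,T;X^*)$ and $u(0)=u_0$, such that for almost every $t$ we have $F_1(u)\in L^1(\Gamma)$ and

$$
(Ju)'+B_tu+b_t(w,\cdot)=0\quad\text{in }X^*, \tag{1}
$$

$$
a_t(u,v-u)+(F_1(v)-F_1(u),1)_t\ge(w-f(u),v-u)_t\quad\text{for all }v\in X. \tag{2}
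$$

For $y$ with mean zero on $\Gamma(t)$, write $\|y\|_{-1,t}=\|\nabla_\Gamma(-\Delta_{\Gamma(t)})^{-1}y\|_{L^2(\Gamma(t))}$.

**Theorem.** *Assume (F) and (I).*

**(a)** *There is a weak solution. It satisfies $u\in C([0,T];H)\cap L^2(0,T;H^2)\cap L^\infty(0,T;L^p)$ for all $p<\infty$. Moreover, there is $\xi\in L^2(0,T;H)$ such that, for almost every $t$,*

$$
\xi\in\partial F_1(u)\ \text{ a.e.},\qquad a_t(u,\eta)+(\xi+f(u),\eta)_t=(w,\eta)_t\quad\text{for all }\eta\in X. \tag{3}
$$

**(b)** *If $f$ is Lipschitz, then any two weak solutions $(u,w)$, $(\hat u,\hat w)$ with $\int_\Gamma u_0=\int_\Gamma\hat u_0$ satisfy*

$$
\|u(t)-\hat u(t)\|_{-1,t}^2\le e^{Ct}\|u_0-\hat u_0\|_{-1,0}^2\qquad(0\le t\le T).
$$

**(c)** *If $f$ is Lipschitz and $F_1$ is differentiable on $D$, then the pair $(u,w)$ is unique.*

This contains the three cases of [CE].

- **Smooth potentials.** [CE] assumes (F), $F_1,F_2\in C^2(\mathbb R)$, polynomial growth of $F_1'$, and further inequalities that we do not need. Here $D=\mathbb R$, every $u_0\in X$ satisfies (I) by the Sobolev embedding, and $\xi=F_1'(u)$.
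- **Logarithmic potential.** Take $F_2=(1-r^2)/2$ and $F_1=\frac\theta2[(1+r)\log(1+r)+(1-r)\log(1-r)]$ on $[-1,1]$, with $F_1=\infty$ elsewhere. Since $\partial F_1(r)$ is empty for $|r|\ge1$, (3) gives $|u|<1$ a.e. and $\xi=F_1'(u)$.
- **Double obstacle potential.** Take the same $F_2$, with $F_1=0$ on $[-1,1]$ and $F_1=\infty$ elsewhere. Then $|u|\le1$, and (2) is the variational inequality of [CE].

In the last two cases, (I) says that $u_0\in H^1$, $|u_0|\le1$ and $|\int_\Gamma u_0|<|\Gamma(t)|$ for all $t$. This is exactly the admissibility condition of [CE].

In the first two cases, every solution in the sense of [CE] satisfies (2): test its second equation with $v-u$ and use convexity. So (b) and (c) apply to the whole solution class of [CE].

**Conventions.** Constants $C$ may depend on the data, but not on time or the time step. Adding a constant to $F_2$, we assume $F\ge0$. Fix $\delta>0$ such that
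$$I=[\min m-\delta,\ \max m+\delta]\subset D.$$
Then $F_1\le C$ on $I$. Define

$$
E_t(v)=\tfrac12a_t(v,v)+(F(v),1)_t,\qquad \mathcal M_t=\{v\in X:(v,1)_t=M\}.
$$

Properties (P1), (P2) and Poincaré's inequality give

$$
E_t\le(1+C|t-s|)E_s,\qquad \|v\|_X^2\le C(1+E_t(v))\quad\text{for }v\in\mathcal M_t. \tag{4}
$$

Let $Y=\{z\in X^*:\langle z,1\rangle=0\}$. By Lax–Milgram, $p\mapsto b_t(p,\cdot)$ is an isomorphism from $\{p\in X:\int_\Gamma p=0\}$ onto $Y$. It is $C^1$ in $t$ in operator norm, and hence so is its inverse $G_t$. Put

$$
|z|_t^2=\langle z,G_tz\rangle=b_t(G_tz,G_tz).
$$

These norms on $Y$ are uniformly equivalent to the norm of $X^*$, and $\|y\|_{-1,t}=|J_ty|_t$.

## 3. The comparison function

Transporting $u$ as a density from time $s$ to time $t$ gives $(J_s/J_t)u$. This has the correct mass, but compression may push it out of the domain of $F_1$ by $O(t-s)$. Mixing with the mean value pulls it back in and keeps the mass.

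**Lemma 1.** *There is $\tau_0>0$ with the following property. If $0<\tau=t-s\le\tau_0$, $u\in\mathcal M_s$ and $E_s(u)<\infty$, then some $v\in\mathcal M_t$ satisfies*

$$
\|v-u\|_X\le C\tau(1+\|u\|_X),\qquad E_t(v)\le E_s(u)+C\tau(1+E_s(u)).
$$

*Proof.* Put $\sigma=J_s/J_t$. By (P1), $\|\sigma-1\|_{C^1}\le K\tau$ for a constant $K$. Choose $L>K$ with $K\max|m|\le\delta(L-K)$, let $\tau_0=1/L$, and set

$$
\boxed{\,v=(1-L\tau)\,\sigma u+L\tau\,m(t).\,}
$$

Both $\sigma u$ and $m(t)$ belong to $\mathcal M_t$, so $v$ does too.

Let $\alpha=1-(1-L\tau)\sigma\le1$. Then $\alpha-L\tau=(1-L\tau)(1-\sigma)$ has $C^1$ norm at most $K\tau$. Hence $\alpha\ge(L-K)\tau>0$ and $\|\alpha\|_{C^1}\le C\tau$. As $v-u=-\alpha u+L\tau m(t)$, the first estimate follows.

Pointwise, $v$ is the convex combination

$$
v=(1-\alpha)u+\alpha k,\qquad k=\frac{L\tau}{\alpha}\,m(t),\qquad |k-m(t)|\le\frac{K|m(t)|}{L-K}\le\delta .
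$$

Thus $k$ takes values in $I$, and
$$F_1(v)\le(1-\alpha)F_1(u)+\alpha F_1(k)\le F_1(u)+C\tau .$$
When $u$ is replaced by $v$, the gradient term and the $F_2$ term of $E_s$ change by at most
$$C(1+\|u\|_X+\|v\|_X)\|v-u\|_X\le C\tau(1+\|u\|_X^2).$$
The second estimate now follows from (4). ∎

## 4. A stationary lemma

This lemma turns a variational inequality on a fixed surface into an equation. Fix $t$, $g\in H$, and $u\in X$ with $F_1(u)\in L^1$. Consider the convex functional

$$
R(v)=a_t(u,v-u)+(F_1(v)-F_1(u),1)_t-(g,v-u)_t .
$$

**Lemma 2.**

**(i)** *If $u\in\mathcal M_t$ and $R\ge0$ on $\mathcal M_t$, then there is $\lambda\in\mathbb R$ such that*
$$R(v)\ge(\lambda,v-u)_t\quad\text{for all }v\in X,\qquad |\lambda|\le C+C\|g\|(1+\|u\|).$$

**(ii)** *If $R\ge0$ on $X$, then there is $\xi\in H$ such that*
$$\xi\in\partial F_1(u)\ \text{a.e.},\qquad \|\xi\|_t\le\|g\|_t,\qquad a_t(u,\eta)+(\xi,\eta)_t=(g,\eta)_t\quad\text{for all }\eta\in X.$$

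*Proof.* (i) Write $h(v)=(v-u,1)_t$. Suppose $R(v_\pm)<\infty$ and $h(v_-)<0<h(v_+)$. The convex combination of $v_-$ and $v_+$ with $h=0$ lies in $\mathcal M_t$, where $R\ge0$. Convexity of $R$ therefore gives

$$
\frac{R(v_-)}{h(v_-)}\le\frac{R(v_+)}{h(v_+)}.
$$

The constants $m(t)\pm\delta$ are possible choices of $v_\pm$. So the supremum $\lambda$ of the left side is finite, and $R\ge\lambda h$ on $X$. The same constants give

$$
\pm\lambda\delta\,(1,1)_t\le R(m(t)\pm\delta)\le C+C\|g\|(1+\|u\|).
$$

(ii) For $\varepsilon>0$, let $P(r)$ be the minimiser of $s\mapsto F_1(s)+(s-r)^2/(2\varepsilon)$. The map $P=(\mathrm{id}+\varepsilon\partial F_1)^{-1}$ is $1$-Lipschitz, because $\partial F_1$ is monotone. Given $\eta\in X$, take $v=P(u+\varepsilon\eta)\in X$. The chain rule gives

$$
a_t(u,v-u)\le\tfrac12a_t(v,v)-\tfrac12a_t(u,u)\le\varepsilon a_t(u,\eta)+\tfrac{\varepsilon^2}2a_t(\eta,\eta).
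$$

Comparing with $s=u$ in the definition of $P$ gives, pointwise,

$$
F_1(v)-F_1(u)-g(v-u)\le(\eta-g)(v-u)-\frac{(v-u)^2}{2\varepsilon}\le\frac\varepsilon2(\eta-g)^2 .
$$

Insert both bounds in $R(v)\ge0$, divide by $\varepsilon$, and let $\varepsilon\to0$. We obtain

$$
(g,\eta)_t-a_t(u,\eta)\le\tfrac12\|\eta\|_t^2+\tfrac12\|g\|_t^2 .
$$

The left side is linear in $\eta$, so by rescaling $\eta$ it is at most $\|g\|_t\|\eta\|_t$. By the Riesz theorem it equals $(\xi,\eta)_t$ for some $\xi\in H$ with $\|\xi\|_t\le\|g\|_t$.

Now $R(v)=(F_1(v)-F_1(u)-\xi(v-u),1)_t$. Take $v=(1-\chi)u+\chi r$ with $r\in D$ and $\chi\in C^1(\Gamma;[0,1])$. Convexity gives $(F_1(r)-F_1(u)-\xi(r-u),\chi)_t\ge0$. Since $\chi$ is arbitrary,

$$
F_1(u)+\xi(r-u)\le F_1(r)\quad\text{a.e., for each }r\in D. \tag{5}
$$

Outside one null set this holds for all rational $r\in D$. It then holds for all real $r$, because $F_1$ is continuous on the interval $\{F_1<\infty\}$. So (5) is equivalent to $\xi\in\partial F_1(u)$ a.e. ∎

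## 5. Existence: proof of (a)

**Step 1: the scheme.** Let $\tau=T/N\le\tau_0$ and $t_n=n\tau$. A subscript $n$ stands for $t_n$. Start from $u^0=u_0$. Given $u^{n-1}\in\mathcal M_{n-1}$ of finite energy, let $u^n$ minimise

$$
E_n(v)+\frac1{2\tau}|q^n(v)|_n^2\quad\text{over }v\in\mathcal M_n,
$$

where

$$
q^n(v)=J_nv-J_{n-1}u^{n-1}+\int_{t_{n-1}}^{t_n}B_tu^{n-1}\,dt\ \in Y .
$$

A minimiser exists by the direct method. The functional is finite at the constant $m(t_n)$. By (4) and Rellich's theorem, a minimising sequence has a subsequence converging weakly in $X$ and almost everywhere. The quadratic terms are convex and continuous, and Fatou's lemma applies to $F\ge0$.

Define $\mu^n=-G_nq^n(u^n)/\tau$, so that

$$
q^n(u^n)+\tau\,b_n(\mu^n,\cdot)=0. \tag{6}
$$

**Step 2: the energy estimate.** Let $v\in\mathcal M_n$ be the function that Lemma 1 associates with $u^{n-1}$. By that lemma, (P1) and (P3), we have $|q^n(v)|_n\le C\tau(1+\|u^{n-1}\|_X)$. Comparing $u^n$ with $v$ and using (4) gives

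$$
E_n(u^n)+\frac\tau2b_n(\mu^n,\mu^n)\le E_{n-1}(u^{n-1})+C\tau\big(1+E_{n-1}(u^{n-1})\big).
$$

Hence $1+E_n(u^n)\le e^{CT}(1+E_0(u_0))$. Summing over $n$, and using (4) and $\int_\Gamma\mu^n=0$, we get

$$
\max_n\|u^n\|_X^2+\tau\sum_n\|\mu^n\|_X^2\le C. \tag{7}
$$

**Step 3: the chemical potential.** Let $v\in\mathcal M_n$ have finite energy. Compare $u^n$ with $u^n+\varepsilon(v-u^n)$, use the convexity of $F_1$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. The term $\frac1{2\tau}|q^n|_n^2$ has derivative $-(\mu^n,v-u^n)_n$, so

$$
a_n(u^n,v-u^n)+(F_1(v)-F_1(u^n),1)_n\ge(\mu^n-f(u^n),v-u^n)_n .
$$

Lemma 2(i) with $g=\mu^n-f(u^n)$ gives a constant $\lambda^n$. Put $w^n=\mu^n+\lambda^n$. Lemma 2(ii) with $g=w^n-f(u^n)$ then gives $\xi^n\in H$ with

$$
\xi^n\in\partial F_1(u^n)\ \text{a.e.},\qquad a_n(u^n,\eta)+(\xi^n+f(u^n),\eta)_n=(w^n,\eta)_n\quad\text{for all }\eta\in X. \tag{8}
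$$

By (7) and the bounds in Lemma 2, $|\lambda^n|+\|\xi^n\|\le C(1+\|\mu^n\|)$. Therefore

$$
\tau\sum_n\big(\|w^n\|_X^2+\|\xi^n\|^2\big)\le C. \tag{9}
$$

Since $\lambda^n$ is constant, (6) also holds with $w^n$ in place of $\mu^n$.

**Step 4: compactness.** On $(t_{n-1},t_n]$ set
$$(\bar t,\ u_\tau,\ u_\tau^-,\ w_\tau,\ \xi_\tau)=(t_n,\ u^n,\ u^{n-1},\ w^n,\ \xi^n).$$
Let $z_\tau$ be the piecewise affine function with $z_\tau(t_n)=J_nu^n$. By (6) and (7), $z_\tau$ is bounded in $C([0,T];X)$ and $z_\tau'$ is bounded in $L^2(0,T;X^*)$. The inequality $\|z\|^2\le\|z\|_X\|z\|_{X^*}$ gives

$$
\|z_\tau(t)-z_\tau(s)\|^2\le C|t-s|^{1/2}.
$$

By the theorems of Rellich and Arzelà–Ascoli, a subsequence of $z_\tau$ converges in $C([0,T];H)$. Call the limit $Ju$. Then $u\in C([0,T];H)$, $u(0)=u_0$, and $u_\tau,u_\tau^-\to u$ in $H$ uniformly in time. By (7) and (9), along a further subsequence,

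$$
u_\tau\to u\ \text{ a.e. and weakly-}*\text{ in }L^\infty(0,T;X),\qquad
w_\tau\rightharpoonup w\ \text{ in }L^2(0,T;X),\qquad
\xi_\tau\rightharpoonup\xi\ \text{ in }L^2(0,T;H).
$$

Also $f(u_\tau)\to f(u)$ in $L^2(0,T;H)$, since $f$ is continuous with linear growth.

**Step 5: the limit.** The coefficients evaluated at $\bar t$ converge uniformly to those at $t$. Summing (6) gives

$$
J_nu^n-u_0+\int_0^{t_n}\big(B_tu_\tau^-+b_{\bar t}(w_\tau,\cdot)\big)\,dt=0 .
$$

Let $\tau\to0$ with $t_n$ tending to any given time. The weak limit in $X^*$ is the integrated form of (1). So $Ju\in H^1(0,T;X^*)$ and (1) holds.

Test the equation in (8) with $\eta\in L^2(0,T;X)$ and integrate in time. The limit is the equation in (3). Since $X$ is separable, the exceptional set of times can be taken independent of $\eta$.

For $r\in D$ and measurable $S\subset(0,T)\times\Gamma$, the inclusion in (8) gives

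$$
\int_S\big(F_1(u_\tau)+\xi_\tau(r-u_\tau)\big)\le|S|\,F_1(r).
$$

Apply Fatou's lemma to the first term and weak–strong convergence to the second. This gives (5) for the limit. Hence $F_1(u)$ is integrable and $\xi\in\partial F_1(u)$ a.e., which completes (3). Taking $\eta=v-u$ in (3) gives (2).

The $L^p$ bounds follow from the Sobolev embedding $X\subset L^p$. Finally we use the interior $H^2$ estimate [GT, Theorem 8.8]. It states that an $H^1$ solution of $-\operatorname{div}(A\nabla u)=g\in L^2$, with $A$ Lipschitz and uniformly elliptic, is locally in $H^2$, with norm at most $C(\|u\|_{H^1}+\|g\|_{L^2})$. Applied to (3) in finitely many charts, it gives
$$\|u\|_{H^2}\le C\big(\|u\|_X+\|w-\xi-f(u)\|\big).$$
So $u\in L^2(0,T;H^2)$. ∎

## 6. Stability and uniqueness: proof of (b) and (c)

Let $y=u-\hat u$ and $z=Jy$. Testing (1) with $1$ shows that mass is conserved, so $z\in H^1(0,T;Y)$. Put $p=G_tz$, so that $b_t(p,\eta)=(y,\eta)_t$ for all $\eta\in X$. The product rule and (1) give

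$$
\frac d{dt}|z|_t^2=2\langle z',p\rangle+\langle z,G_t'z\rangle\le-2(w-\hat w,y)_t+C\|y\|_t|z|_t+C|z|_t^2 .
$$

Use each solution as the test function in (2) for the other, and add. The $F_1$ terms cancel. Since $f$ is Lipschitz, we obtain

$$
(w-\hat w,y)_t\ge a_t(y,y)-C\|y\|_t^2 . \tag{10}
$$

Moreover $\|y\|_t^2=b_t(p,y)\le C|z|_t\,a_t(y,y)^{1/2}$. Young's inequality now gives

$$
\frac d{dt}|z|_t^2+a_t(y,y)\le C|z|_t^2, \tag{11}
$$

and Gronwall's lemma proves (b).

For (c), let $u_0=\hat u_0$. Then $u=\hat u$ by (b). Fix a time at which (1) and (2) hold for both solutions. By (1), $w-\hat w$ is a constant $\kappa$. Lemma 2(ii) gives $\xi,\hat\xi\in\partial F_1(u)$ with $\xi-\hat\xi=\kappa$. On the set $\{u(t)\in D\}$, both equal $F_1'(u)$.

This set has positive measure. Otherwise $u(t)$ would take only the endpoint values of $D$, so its gradient would vanish a.e. As $\Gamma$ is connected, this would force $u(t)\equiv m(t)\in D$, a contradiction. Hence $\kappa=0$. ∎

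## 7. Two consequences

### The weighted model

The second model of [CE] has a density $\rho$ with $\partial^\bullet\rho+\rho\nabla_\Gamma\cdot\mathbf V=0$ and $\rho(0)=1$. It reads

$$
\rho\,\partial^\bullet c-\nabla_\Gamma\!\cdot(\rho c\mathbf W)=\nabla_\Gamma\!\cdot(\rho\nabla_\Gamma w),\qquad
\rho w\in-\Delta_\Gamma c+\rho\big(\partial F_1(c)+f(c)\big).
$$

The density is the reciprocal of the area Jacobian, so $\int_{\Gamma(t)}\rho\,uv=\int_\Gamma uv$. The weak form is therefore (1)–(2), with $J$ replaced by $1$, the same $a_t$, and

$$
b_t(w,\eta)=\int_{\Gamma(t)}\rho\,\nabla_\Gamma w\cdot\nabla_\Gamma\eta,\qquad
\langle B_tc,\eta\rangle=\int_{\Gamma(t)}\rho c\,\mathbf W\cdot\nabla_\Gamma\eta .
$$

Properties (P1)–(P3) hold, so the proof applies unchanged and gives stability in the norm $|\cdot|_t$. Now $m(t)$ is the mean of $c_0$ for all $t$, so (I) places no restriction on the motion.

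The stability norm $\|\rho\,\cdot\|_{-1,t}$ of [CE] is the dual norm defined with $a_t$ in place of $b_t$. Since $e^{-Ct}\le\rho\le e^{Ct}$, estimate (b) holds in that norm too, with a larger $C$. This gives the well-posedness results of [CE, Section 6] for all three potentials.

### The deep quench limit

Let $(u^\theta,w^\theta)$, $0<\theta<1$, be the logarithmic solutions and $(u,w)$ the obstacle solution, all with the same admissible $u_0$. The logarithmic $F_1$ lies between $0$ and $\theta\log2$ on $[-1,1]$. So, for $y=u^\theta-u$, inequalities (10) and (11) hold with an additional error $C\theta$. Gronwall's lemma gives

$$
\sup_t\|u^\theta-u\|_{-1,t}^2+\int_0^T\|u^\theta-u\|_X^2\,dt\le C\theta .
$$

The constants in (7) and (9) depend on $F_1$ only through $\delta$ and upper bounds for $\max_IF_1$ and $E_0(u_0)$. They are therefore uniform in $\theta$. As in Step 5, every weak limit point of $(w^\theta,\xi^\theta)$ as $\theta\to0$ satisfies (1) and (3) for the obstacle potential, together with $u$. By (c), $w^\theta\rightharpoonup w$ in $L^2(0,T;X)$. This recovers [CE, Section 5.3], with a rate of convergence.
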